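\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\RE}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

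\begin{document}

\title[Failure of selection for cross-diffusion systems]{Failure of selection for cross-diffusion systems with smooth independent advections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two species which move according to Darcy's law with a common pressure and are advected by independent velocity fields. Weak solutions have recently been constructed in every dimension by vanishing viscosity, and they are known to be non-unique. It remained open whether an entropy condition, or the vanishing viscosity itself, selects one of them. We show that in dimension $d\geq 3$ neither does, for any pressure law, even if the time-dependent drifts and the initial data are $C^\infty$ and there is no vacuum. We construct a continuum of solutions with the same data which are smooth outside one hyperplane at one instant, and therefore satisfy the local entropy balances with equality. We also construct smooth drifts for which the viscous approximations have a continuum of different strong limits. The mechanism is a parametric instability of a thin planar layer, which amplifies a perturbation and passes it from infinitely high frequencies to a finite one.
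\end{abstract}

\maketitle

\section{Introduction}

Models in which several populations respond to one pressure, generated by their total density, go back to \cite{BT,GP} and are now common in the description of cell sorting and tissue growth. Their diffusion matrix has rank one, so the total density is regularized while the composition of the mixture is not. This paper concerns the selection of solutions to
\begin{equation}\label{eq:main}
\begin{split}
\partial_t u &= \DIV(u\,\nabla p(s)) - \DIV(u\, b^1),\\
\partial_t v &= \DIV(v\,\nabla p(s)) - \DIV(v\, b^2),
\end{split}
\qquad\qquad s=u+v,
\end{equation}
on the torus $\T^d=(\R/2\pi\mathbb Z)^d$. The drifts $b^1(t,x)$, $b^2(t,x)$ are given, and the usual pressure laws are $p'(s)=s^{\alpha-2}$ with $\alpha\in(0,\infty)$. Solutions are typically obtained as limits of
\begin{equation}\label{eq:visc}
\begin{split}
\partial_t u_\eps &= \DIV(u_\eps\nabla p(s_\eps)) - \DIV(u_\eps b^1)+\eps\Delta u_\eps,\\
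\partial_t v_\eps &= \DIV(v_\eps\nabla p(s_\eps)) - \DIV(v_\eps b^2)+\eps\Delta v_\eps.
\end{split}
\end{equation}
The system has a large family of entropies. Let $c=u/s$ and $F=b^1-b^2$. For every smooth function $\mathfrak h$, with $\mathfrak q'=\mathfrak h+(1-c)\mathfrak h'$, smooth positive solutions satisfy
\begin{equation}\label{eq:entropies}
\partial_t(s\,\mathfrak h(c))+\DIV\big(s\,\mathfrak h(c)(b^2-\nabla p(s))+s\,\mathfrak q(c)F\big)=\big(\mathfrak q-c\,\mathfrak h-c(1-c)\mathfrak h'\big)\DIV(sF).
\end{equation}
As for scalar conservation laws, it is natural to call a weak solution admissible if \eqref{eq:entropies} holds with $\leq$ for all convex $\mathfrak h$.

The results closest to ours are the following.
\begin{itemize}
\item In one dimension, after \cite{KM,ES,MP}, Skrzeczkowski \cite{Sk} proved that subsequences of \eqref{eq:visc} converge to weak solutions for all $\alpha>0$ and all initial configurations. Parker \cite{Pa} obtained Ole\u{\i}nik and $BV$ estimates for such limits, and suggested that an entropy condition characterizes them.
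\item Makida and Murakawa \cite{MM} proved existence in every dimension, again along a subsequence of viscous approximations. Their proof uses the balance laws for $s\,\mathfrak h(c)$.
\item Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY} and Elbar and Parker \cite{EP} showed that weak solutions are not unique. In their examples one solution stays segregated (see also \cite{SS}), while the viscous limit mixes. The problem of finding a selection principle is posed in \cite{CJSY}.
\end{itemize}
In these examples of non-uniqueness, the viscosity discards the segregated solution. One could therefore hope that \eqref{eq:main} is well posed in the class of entropy solutions, or at least that the whole family \eqref{eq:visc} converges. We show that both statements are false in dimension three and higher.

\begin{Ass}\label{ass}
The dimension is $d\geq3$, and $p\in C^\infty(0,\infty)$ satisfies $p'>0$.
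\end{Ass}

We work on a time interval $[-T,T]$, with the data prescribed at $t=-T$. Our solutions belong to the following class.

\begin{Def}\label{def:reg}
A pair $(u,v)$ is a regular solution of \eqref{eq:main} if $u,v$ are bounded above and below by positive constants, $s$ is Lipschitz in $(t,x)$, and $(u,v)$ is $C^\infty$ and solves \eqref{eq:main} outside the set $\mathcal Z=\{t=0,\ x_d=0\}$.
\end{Def}

The set $\mathcal Z$ has codimension two in space-time, and the densities, fluxes and sources in \eqref{eq:main} and \eqref{eq:entropies} are bounded. Hence a regular solution is a weak solution, and it satisfies \eqref{eq:entropies} in the sense of distributions, with equality, for every smooth $\mathfrak h$. Our main results are the following.

\begin{thm}\label{thm:A}
Under Assumption \ref{ass}, there exist $T>0$, curl-free drifts $b^1,b^2\in C^\infty([-T,T]\times\T^d;\R^d)$ and strictly positive data $u^0,v^0\in C^\infty(\T^d)$ for which \eqref{eq:main} has a continuum of distinct regular solutions.
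\end{thm}

\begin{thm}\label{thm:B}
Under Assumption \ref{ass}, there exist $T>0$, drifts $b^1,b^2\in C^\infty([-T,T]\times\T^d;\R^d)$ and strictly positive data $u^0,v^0\in C^\infty(\T^d)$, all independent of $\eps$, such that:
\begin{itemize}
\item for each $\eps\in(0,1]$, system \eqref{eq:visc} has a unique smooth solution $(u_\eps,v_\eps)$;
\item system \eqref{eq:main} has a continuum of distinct regular solutions, each of which is the limit of $(u_\eps,v_\eps)$ along some sequence $\eps\to0$, strongly in $L^q((-T,T)\times\T^d)$ for all $q<\infty$.
\end{itemize}
\end{thm}

Thus no condition that only restricts shocks or entropy production can restore uniqueness, and the passage to a subsequence in the vanishing viscosity method cannot be avoided.

\begin{rem}
The drifts can be taken arbitrarily small in any given $C^k$ norm. In Theorem \ref{thm:A} they have the form $b^i=-\nabla V^i$, where $V^i(t,\cdot)$ is the sum of a linear and a periodic function. In Theorem \ref{thm:B} they are not gradients. In both theorems they depend on time. We do not settle the case $d=2$ or the case of time-independent drifts.
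\end{rem}

The proof draws on several earlier ideas. Passing a solution through a sequence of frequencies by infinitely flat changes of the coefficients is the device of Pli\'s \cite{Pl}. It was combined with parametric amplification by Colombini, Jannelli and Spagnolo \cite{CJS} for linear hyperbolic equations. The waves we amplify are analogues of the Kelvin waves of hydrodynamic stability \cite{CC,LH}, and related waves drive the forward cascade of C\'ordoba and Mart\'inez-Zoroa \cite{CM}. Non-uniqueness was derived from instability, with a singular force, in \cite{Vi,ABC}, and from inverse cascades in \cite{CP,HQSZ}. Our separation of the limits by an observation at a fixed time is similar to that in \cite{HQSZ}. For passive scalars, lack of selection is known for rough drifts \cite{CCS,HT,AV}. Here the drifts are smooth, and the instability comes from the pressure. At small scales, \eqref{eq:main} behaves like Otto's relaxation of the Muskat problem \cite{Ot,CFG}, with $F$ in the role of gravity.

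\smallskip
{\bf Notation.} It suffices to treat $d=3$, since all functions can be taken independent of the remaining variables. We write $x=(y,z)\in\T^2\times\T$ and $\ee=(0,0,1)$. The variables $y$ are called lateral, and functions of $(t,z)$ alone are called planar. Subscripts $y,z$ on a vector denote its components. We describe a state by $U=(u,s)$, fix $P$ with $P'(s)=s\,p'(s)$, and put
$$
\cW=b^1-\nabla p(s),\qquad B=\cW-cF,\qquad D_t=\partial_t+B\cdot\nabla .
$$
For smooth positive solutions, \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:cs}
D_tc=-c(1-c)\,\frac{\DIV(sF)}{s},\qquad \partial_ts=\Delta P(s)-\DIV(s\,b^2+uF).
\end{equation}
We write $\|\cdot\|$ for the $L^2(\T^3)$ norm and $\|(\varphi,\sigma)\|_j=\|\varphi\|_{H^j}+\|\sigma\|_{H^{j+1}}$. The letter $\kappa$ denotes small positive constants.

\smallskip
{\bf Structure of the paper.} Section \ref{sec:sketch} explains the mechanism. Section \ref{sec:base} constructs a singular planar solution and the drifts. Section \ref{sec:est} proves the estimates for perturbations of this solution. Theorem \ref{thm:A} is proved in Section \ref{sec:growth} and Theorem \ref{thm:B} in Section \ref{sec:visc}.

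\section{Sketch of the proof}\label{sec:sketch}

For a planar solution with $s\approx1$ and $b^2_z\approx 0$, we have $\partial_zp(s)\approx cF_z$, and $c$ nearly solves the Burgers equation $\partial_tc+(1-2c)F_z\partial_zc=0$. If $F_z=-\lambda'(t)/2$, this equation has the solution $c=\frac12+z/\lambda(t)$. So a layer of width $\lambda$ can be opened and closed by a drift of size comparable to $\lambda$. We let $\lambda$ vanish to infinite order at $t=0$ and oscillate infinitely often. The drift is then smooth, but $\int|F_z|\,\|\partial_zc\|_{L^\infty}\diff t=\infty$, so weak--strong uniqueness does not apply across $t=0$.

Let $\varphi=-\Delta h$ be a small perturbation of $u$ inside the layer. The key identity (Lemma \ref{lem:energy}) is, up to harmless terms,
\begin{equation}\label{eq:sketch}
\frac{\diff}{\diff t}\|\nabla h\|^2=\frac{\lambda'}{\lambda}\,\|\partial_zh\|^2.
\end{equation}
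A lateral component of $F$ shears the layer. It turns the wave vector of $h$, but does not appear in \eqref{eq:sketch}. We therefore repeat a cycle of four moves:
\begin{itemize}
\item compress the layer while the wave vector is lateral, which costs nothing;
\item shear until the wave vector is almost parallel to $\ee$;
\item expand the layer, which gains a fixed factor;
\item undo the shear.
\end{itemize}
After a cycle the planar solution is essentially unchanged, and the perturbation has grown.

This works only for wavelengths shorter than $\lambda$, so no single frequency can be amplified starting from $t=0$. We use a sequence of lateral frequencies $K_n\to\infty$. A tiny lateral stirring, common to both species, transfers a fraction $\delta_n$ of the wave from $K_{n+1}$ to $K_n$, and a large number of cycles then makes up for the loss. The vectors $K_{n+1}$ and $K_n$ are orthogonal. Hence the shear which amplifies the new wave does not turn the old one, and the old one is left behind (Lemma \ref{lem:neutral}).

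The wave attains the upper bound in \eqref{eq:sketch}, so its errors cannot overtake it. We show in Proposition \ref{prop:high} that higher Sobolev norms of nonlinear perturbations grow at the same exponential rate. It follows that a seed planted arbitrarily close to $t=0$, by an arbitrarily small smooth change of the drifts, changes the solution at time $T$ by a fixed amount. Letting the seed tend to zero gives Theorem \ref{thm:A}.

For Theorem \ref{thm:B} we choose the stirring divergence-free, so that planar viscous solutions do not feel it, and we plant infinitely many seeds. For a suitable sequence $\eps_j\to0$, the viscous solution responds to the first $j$ seeds and not to the others.

\section{The planar solution and the drifts}\label{sec:base}

\subsection{Parameters}
For $n\geq1$ let
$$
t_n=2^{-n},\quad I_n=[t_{n+1},t_n],\quad \ell_n=2^{-10^n},\quad k_n=\ell_n^{-2},\quad N_n=100^n,\quad \delta_n=\ell_n^{\,n}.
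$$
Let $K_n=(k_n,0)$ for even $n$ and $K_n=(0,k_n)$ for odd $n$. An absolute constant $\eta\in(0,\frac14]$ will be fixed in Lemma \ref{lem:neutral}. The final time is $T=t_{n_0}$, with $n_0$ large.

We split $I_n$ into five consecutive intervals $I_n^1,\dots,I_n^5$ of equal length, and define the width $\lambda(t)>0$ and the shear $\Sigma(t)\in\R^2$ as follows. Every transition below is a rescaled copy of one smooth monotone step function which is constant near its endpoints.
\begin{itemize}
\item On $I_n^1$, $\Sigma=0$ and $\log\lambda$ increases from $\log\ell_{n+1}$ to $\log\ell_n$.
\item On $I_n^2\cup I_n^3\cup I_n^4$, $\Sigma=0$ and $\lambda=\ell_n$.
\item The interval $I_n^5$ consists of $N_n$ equal cycles, and $\lambda=\ell_ne^{2\Gamma}$. Each cycle has four equal phases, in which only the quantity named changes: $\Gamma$ goes from $0$ to $-\eta$; $\Sigma$ goes from $0$ to $N_n\ell_nK_n/k_n$; $\Gamma$ returns to $0$; $\Sigma$ returns to $0$.
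\end{itemize}
We put $\lambda(0)=0$, $\lambda(-t)=\lambda(t)$, and $\Sigma(t)=0$ for $t\leq0$.

The symbol $O(\lambda^{a-})$ denotes a quantity bounded by $C_\kappa\lambda^{a-\kappa}$ for every $\kappa>0$. On $I_n$ we have $\ell_n^{10}\leq\lambda\leq\ell_n$, so all powers of $2^n$ and $N_n$ are $O(\lambda^{0-})$. Hence
\begin{equation}\label{eq:lambda}
\partial_t^j\lambda,\ \partial_t^j\Sigma=O(\lambda^{1-})\quad(j\geq0),\qquad \lambda(t')\leq2\lambda(t)\ \text{ for }|t'|\leq|t|.
\end{equation}
In particular, $\lambda$ and $\Sigma$ are smooth and vanish to infinite order at $t=0$. Let
$$
\gamma_0=\frac{\lambda'}{2\lambda},\qquad \Lambda(t)=N_{n_0}+\int_t^T\max(\gamma_0,0)\diff\tau .
$$
Each cycle contributes $\eta$ to this integral. Thus $\Lambda\geq\eta N_n/100$ on $I_n$ for $n\geq n_0$, and
\begin{equation}\label{eq:Lambda}
e^{-\Lambda}\leq C_m\,\delta_n^{\,m}\quad\text{on }I_n,\text{ for every }m.
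\end{equation}
On $I_n$ we write $A\lesssim A'$ if $A\leq\ell_n^{-C}A'$. Here and below, constants may depend on $p$, $\eta$ and the order of differentiation, but not on $n$ or $n_0$.

\subsection{A planar solution with an instantaneous jump}

\begin{proposition}\label{prop:base}
On an interval around $t=0$ there are smooth planar functions $\beta^1,\beta^2$ and a planar regular solution $U^*=(u^*,s^*)$ of \eqref{eq:main} with the drifts
$$
b^{1,*}=\beta^1\ee+(\Sigma',0),\qquad b^{2,*}=\beta^2\ee,
$$
such that the following holds for $t\neq0$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The functions $\beta^i$ and all their derivatives are $O(\lambda^{1-})$, and so are $s^*-1$, $\partial_ts^*$, $\partial_zs^*$. Moreover, $\frac1{20}\leq c^*\leq\frac{19}{20}$, $|\partial_zc^*|\leq2/\lambda$, and the derivatives of $U^*$ of order $j$ are $O(\lambda^{-j-})$.
\item\label{P2} There is a planar weight $\omega$ with $\lambda\leq\omega\leq2$ and $\partial_z\omega=O(\lambda^{0-})$ such that, with $\gamma=\lambda'/(2\omega)$,
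$$
\partial_z^2p(s^*)=-\gamma+O(\lambda^{1-}),\quad F_z\partial_zc^*=-\gamma+O(\lambda^{1-}),\quad D_t\omega=(2\gamma+O(1))\,\omega.
$$
\item\label{P3} On every time interval on which $\lambda$ is constant, $s^*=1$, $\beta^i=0$, and $u^*$ does not depend on time.
\item\label{P4} At each time there is an interval in $z$, called the layer, on which $c^*$ increases from $\frac13$ to $\frac23$. In the layer, $F_z=-\lambda'/2$, $\omega=\lambda$, and
$$
\partial_zc^*=\lambda^{-1}+O(\lambda^{1-}),\qquad D_tc^*=O(\lambda^{2-}),\qquad \partial_zD_tc^*=O(\lambda^{1-}).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
The lateral drift $\Sigma'$ does not act on planar functions, so the problem is one-dimensional. Near $z=0$ we use $c\in[\frac16,\frac56]$ as the space variable.

\step{Step 1. Hodograph variables.} Let $X_0(\frac12)=0$ and
$$
X_0'(c)=\exp\big(-1/\operatorname{dist}(c,[\tfrac13,\tfrac23])\big),
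$$
understood as zero on $[\frac13,\frac23]$. Given a smooth function $s(t,c)$ close to $1$, define
$$
H=\int_{1/2}^cX_0\diff c'-\frac{c(1-c)}2\int_0^t\lambda's\diff\tau,\quad X=\int_{1/2}^c\frac{\partial_c^2H}{s}\diff c',\quad \cM=\partial_cH,\quad \cU=c\cM-H .
$$
Where $\partial_cX>0$, the relation $z=X(t,c)$ defines $c(t,z)$, and we put $u=cs$, $v=(1-c)s$. Then $\partial_z\cU=u$ and $\partial_z\cM=s$. So $u$ and $v$ solve continuity equations with the velocities $-\partial_t\cU/u$ and $-\partial_t(\cM-\cU)/v$, where the derivatives are taken at fixed $z$. Since $\partial_tH=-\frac12\lambda'sc(1-c)$ at fixed $c$, these velocities equal $-G-\lambda'/2$ and $-G$, where
$$
G=-\frac{c\lambda'}2+\frac{\partial_t\cM}{s}-\partial_tX\qquad\text{(derivatives at fixed $c$)}.
$$
Thus \eqref{eq:main} holds with $\beta^2=\partial_zp(s)-G$ and $\beta^1=\beta^2-\lambda'/2$. If $\mathcal N(s)$ is defined by $p(\mathcal N(s))=p(1)+\int_{1/2}^cG\,\partial_cX\diff c'$, then
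\begin{equation}\label{eq:beta2}
\beta^2=\partial_c\big(p(s)-p(\mathcal N(s))\big)/\partial_cX .
\end{equation}

\step{Step 2. Choice of $s$.} Let $\rho=X_0'(c)+\lambda(t)$. Every derivative of $\rho$ is $O(\lambda^{0-})\rho$. Let $\cO_m$ be the class of smooth functions of $(t,c)$, defined for small $|t|$, all of whose derivatives (including that of order zero) are $O(\lambda^{1-})\rho^m$. This class is stable under $\partial_t$ and $\partial_c$. It is also stable under $\int_0^t$ and $\int_{1/2}^c$, by \eqref{eq:lambda} and the monotonicity of $X_0'$ in $|c-\frac12|$. Multiplication by $\rho$ or by an element of $\cO_0$ maps $\cO_m$ to $\cO_{m+1}$, and division by $\rho$ maps $\cO_{m+1}$ to $\cO_m$.

If $s-1\in\cO_1$, then both $X$ and $\cM$ equal $X_0+\lambda(c-\frac12)$ modulo $\cO_2$. Hence
\begin{equation}\label{eq:expand}
\partial_cX-\rho\in\cO_2,\qquad G+c\lambda'/2\in\cO_2,\qquad \mathcal N(s)-1\in\cO_1 .
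\end{equation}
In particular, $\partial_cX$ is comparable to $\rho$ for small $|t|$. If $s-\tilde s\in\cO_m$ with $m\geq1$, then the corresponding $H$, $X$, $G$ differ by elements of $\cO_{m+1}$, and so $\mathcal N(s)-\mathcal N(\tilde s)\in\cO_{m+1}$. The iterates $s_0=1$, $s_{m+1}=\mathcal N(s_m)$ therefore satisfy $s_{m+1}-s_m\in\cO_{m+1}$.

Take a cutoff $\chi_0$ equal to $1$ near $0$, and put
$$
s=1+\sum_{m\geq0}\chi_0(t/\tau_m)\,(s_{m+1}-s_m).
$$
Here $\tau_m\to0$ is chosen so small that the derivatives of order at most $m$ of the $m$-th term are bounded by $2^{-m}\lambda^{1-1/(m+2)}\rho^{m+1}$. This is possible because negative powers of $|t|$ are $O(\lambda^{0-})$. Then $s-s_m\in\cO_{m+1}$ for all $m$, so $s-\mathcal N(s)$ and, by \eqref{eq:beta2}, $\beta^2$ lie in every $\cO_m$.

The operator $\partial_z=(\partial_cX)^{-1}\partial_c$ lowers the index $m$ by one, and the time derivative at fixed $z$ preserves it. Thus all $(t,z)$-derivatives of $\beta^1,\beta^2$ are $O(\lambda^{1-})$. By \eqref{eq:expand},
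$$
\partial_zc-1/\rho\in\cO_0,\qquad \partial_zp(s)+c\lambda'/2\in\cO_2,
$$
and by \eqref{eq:cs}, $D_tc=c(1-c)\lambda'\partial_zs/(2s)\in\cO_1$. This gives \ref{P1}, \ref{P2} and \ref{P4} near $z=0$, with $\omega=\rho$. If $\lambda'=0$ and $s_m=1$ on a time interval, then $G=0$ and $s_{m+1}=1$ there. This gives \ref{P3} near $z=0$.

\step{Step 3. Extension to the torus.} Extend the inverse of $X_0$ to a smooth function $c^0:\T\setminus\{0\}\to[\frac1{10},\frac9{10}]$. Let $\chi(z)$ be a cutoff equal to $1$ near $0$ and supported in the interior of the range of $X_0$. For $z\in[-\pi,\pi]$ put
$$
\tilde\cU=\chi\,\cU+(1-\chi)\int_0^zc^0\diff z',\qquad \tilde\cM=\chi\cM+(1-\chi)\big(z+\cM|_{z=0}\big).
$$
Define $u^*=\partial_z\tilde\cU$, $s^*=\partial_z\tilde\cM$, $\omega=\chi\rho+1-\chi$, and
$$
\beta^1=\partial_zp(s^*)-\partial_t\tilde\cU/u^*,\qquad \beta^2=\partial_zp(s^*)-\partial_t(\tilde\cM-\tilde\cU)/(s^*-u^*).
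$$
These functions are periodic and solve \eqref{eq:main}. Away from $z=0$, the function $\rho$ is bounded below, and $\tilde\cU,\tilde\cM$ differ from their values at $t=0$ by functions all of whose derivatives are $O(\lambda^{1-})$. So $U^*$ is smooth there, and \ref{P1}--\ref{P3} hold on the whole torus.
\end{proof}

The initial datum in both theorems is $U^*(-T)$. It is smooth, and $s^*(-T)=1$ by \ref{P3}.

\subsection{Lateral stirring}
Let
$$
\mathcal S_n=\{K_{n+1},\ 2K_{n+1}-K_n,\ 4K_{n+1}+K_n,\ -2K_{n+1}-K_n\}.
$$

\begin{lem}\label{lem:stir}
For large $n$ there are smooth $S_n(t,y)$ and $\mathcal V_n(t,y)\in\R^2$ on $I_n^3\times\T^2$, equal to $1$ and $0$ near the endpoints of $I_n^3$, with the following properties. They solve $\partial_tS_n+\DIV_y(S_n\mathcal V_n)=0$, and $\|S_n-1\|_{C^j}+\|\mathcal V_n\|_{C^j}\lesssim\delta_n^{1/2}$. The flow $\Phi_t$ of $\mathcal V_n$ satisfies, at the end of $I_n^3$,
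\begin{equation}\label{eq:transfer}
e^{iK_{n+1}\cdot\Phi^{-1}(y)}=\delta_ne^{iK_n\cdot y}+\sum_{K\in\mathcal S_n}d_Ke^{iK\cdot y}+R_n(y),\qquad |d_K|\leq1,\quad\|R_n\|_{C^j}\lesssim\delta_n^{3/2}.
\end{equation}
One can arrange either that {\rm(a)} $S_n\equiv1$, or that {\rm(b)} $\mathcal V_n$ is a gradient.
\end{lem}

\begin{proof}
Let $L=K_n-K_{n+1}$ and $L'=-3K_{n+1}-K_n$. Suppose that
$$
\Phi(y)=y+A_1L^\perp\sin(L\cdot y)+A_2L'^\perp\sin(L'\cdot y)
$$
up to an error $\lesssim\delta_n^{3/2}$ in $C^j$, where $|A_2|\lesssim\delta_n$ and $-A_1K_{n+1}\cdot L^\perp=2\delta_n$. Then Taylor's formula gives \eqref{eq:transfer}. Note that $|K_{n+1}\cdot L^\perp|=k_nk_{n+1}$.

In case (a), take $A_2=0$ and $\mathcal V_n=\chi'(t)A_1L^\perp\sin(L\cdot y)$, where $\chi$ increases from $0$ to $1$.

In case (b), let $L_1=-2K_{n+1}$, $L_2=K_n+K_{n+1}$ and $f_i=\cos(L_i\cdot y)$. Let $(\alpha_1,\alpha_2)(t)$ be a rescaled copy of a fixed smooth loop at the origin with $\int\alpha_1\alpha_2'\diff t=\pm1$. Put $S_n=1-\tau\Delta(\alpha_1f_1+\alpha_2f_2)$, and define $\mathcal V_n=\nabla V$ by $\DIV(S_n\nabla V)=-\partial_tS_n$. Then $V=\tau(\alpha_1'f_1+\alpha_2'f_2)+O(\tau^2)$. Expanding the flow, we find $\Phi=y+\tau^2Z$ up to an error $\lesssim\tau^3$, where $\pm Z$ differs by a gradient from
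$$
D^2f_2\nabla f_1-D^2f_1\nabla f_2=\tfrac12(L_1\cdot L_2)\big[(L_2-L_1)\sin(L\cdot y)+L\sin(L'\cdot y)\big].
$$
Since $S_n=1$ at both ends, $\Phi$ preserves area. Hence $\DIV Z=0$, and $\pm Z$ is the divergence-free part of this field. So $\Phi$ has the required form, with $|A_1|=4\tau^2k_nk_{n+1}^3/|L|^2\geq\tau^2$. We choose the orientation of the loop and $\tau\leq C\delta_n^{1/2}$ to obtain the required value of $A_1$.
\end{proof}

On each $I_n^3$ with $n\geq n_0$ we define
$$
U^\sharp=(S_nc^*,S_n),\qquad b^{i,\sharp}=(\mathcal V_n+\nabla_yp(S_n),0).
$$
At all other times we put $U^\sharp=U^*$ and $b^{i,\sharp}=b^{i,*}$. Since $\delta_n=\ell_n^n$, the drifts $b^{i,\sharp}$ are smooth on $[-T,T]\times\T^3$, and $U^\sharp$ is a regular solution for these drifts. In case (b) the drifts are curl-free.

\section{A priori estimates for perturbations}\label{sec:est}

\subsection{The linearized energy}
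The linearization of \eqref{eq:main} at a smooth solution $U=(u,s)$, with sources $f=(f_1,f_2)$, is
\begin{equation}\label{eq:lin}
\begin{split}
\partial_t\varphi+\DIV(\varphi\cW)&=\DIV(u\nabla\pi)+f_1,\\
\partial_t\sigma+\DIV(\sigma(\cW-F)+\varphi F)&=\DIV(s\nabla\pi)+f_2,
\end{split}
\qquad\qquad \pi=p'(s)\sigma .
\end{equation}
We always assume that $\varphi$ and $f_1$ have mean zero, and we allow complex values. Put
$$
h=(-\Delta)^{-1}\varphi,\qquad q=\pi+\frac{F\cdot\nabla h}{s},\qquad E(\varphi,\sigma)=\|\nabla h\|^2+\int\frac{|q|^2}{p'(s)}\diff x .
$$
The variable $q$ plays a role similar to that of the effective viscous flux for compressible fluids \cite{Ho}.

We call the background $(U,b)$ admissible on $I_n$ if $b-b^*$ in $C^2_{t,x}$, $u-u^*$ in $C^1_x$ and $s-s^*$ in $C^2_x$ are at most $\ell_{n+1}^2$. By \ref{P1}, \ref{P2} and \eqref{eq:cs}, an admissible background satisfies $|\nabla u|\leq3/\lambda$ and
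\begin{equation}\label{eq:adm}
\begin{gathered}
F,\ DF,\ \partial_tF,\ \cW,\ \nabla s,\ \partial_ts=O(\lambda^{1-}),\\
D\cW=\gamma\,\ee\otimes\ee+O(\lambda^{1-}),\qquad F\cdot\nabla c=-\gamma+O(\lambda^{1-}).
\end{gathered}
\end{equation}
In particular, $\DIV B=2\gamma+O(1)$, and $E$ is uniformly equivalent to $\|\varphi\|_{H^{-1}}^2+\|\sigma\|^2$.

\begin{lem}\label{lem:energy}
If the background is admissible and $n$ is large, then solutions of \eqref{eq:lin} satisfy
\begin{equation}\label{eq:energy}
E'+\kappa\|\nabla q\|^2\leq2\int\gamma\,|\partial_zh|^2\diff x+CE+C\|f\|_{H^{-1}}^2 .
\end{equation}
In particular, $E'\leq(-2\Lambda'+C)E+C\|f\|_{H^{-1}}^2$.
\end{lem}

\begin{proof}
We may assume that all functions are real. For a vector field $Z$ let $\mathcal A[Z]=(\DIV Z)I-DZ-DZ^\top$, so that $\DIV(Z\Delta h)=\Delta(Z\cdot\nabla h)+\DIV(\mathcal A[Z]\nabla h)$. Let $\tilde F=F/P'(s)$. Substituting $\pi=q-F\cdot\nabla h/s$ in \eqref{eq:lin} gives
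\begin{align}
-\Delta D_th&=\DIV\Big(\mathcal A[\cW]\nabla h+u\nabla q+(F\cdot\nabla h)\frac{\nabla u}s\Big)+f_1,\label{eq:h}\\
\partial_t\frac{q}{p'(s)}&=\DIV\Big(s\nabla q+\mathcal A[F]\nabla h+(F\cdot\nabla h)\frac{\nabla s}s-\sigma(\cW-F)\Big)\notag\\
&\qquad+\partial_t\tilde F\cdot\nabla h+\tilde F\cdot\nabla\partial_th+f_2.\label{eq:q}
\end{align}
Test \eqref{eq:h} with $h$. The terms quadratic in $\nabla h$ which contribute to $\frac12\frac{\diff}{\diff t}\|\nabla h\|^2$ are
$$
-DB\,\nabla h\cdot\nabla h+\tfrac12\DIV B\,|\nabla h|^2-\mathcal A[\cW]\nabla h\cdot\nabla h-(F\cdot\nabla h)\frac{\nabla u\cdot\nabla h}{s}.
$$
Up to bounded errors, we have $DB=\gamma\,\ee\otimes\ee-F\otimes\nabla c$, $\DIV B=2\gamma$, $\mathcal A[\cW]=\gamma(I-2\ee\otimes\ee)$ and $\nabla u/s=\nabla c$. The two terms containing $(F\cdot\nabla h)(\nabla c\cdot\nabla h)$ cancel, and the sum equals $\gamma|\partial_zh|^2+O(1)|\nabla h|^2$. Hence
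$$
\frac{\diff}{\diff t}\|\nabla h\|^2\leq2\int\gamma|\partial_zh|^2\diff x+C\|\nabla h\|\big(\|\nabla h\|+\|\nabla q\|+\|f_1\|_{H^{-1}}\big).
$$
Next, test \eqref{eq:q} with $q$. This produces the dissipation $\int s|\nabla q|^2\diff x$. By \eqref{eq:adm}, all other terms have bounded coefficients and can be estimated directly, except for $\int q\tilde F\cdot\nabla\partial_th\diff x$. From \eqref{eq:h} and $|F||\nabla u|=O(\lambda^{0-})$ we have
$$
\|\nabla D_th\|\leq O(\lambda^{0-})\|\nabla h\|+C\|\nabla q\|+C\|f_1\|_{H^{-1}} .
$$
Integrating by parts and using Poincar\'e's inequality, we get
$$
\Big|\int q\tilde F\cdot\nabla\partial_th\diff x\Big|\leq C\|\DIV(q\tilde F)\|\big(\|\nabla D_th\|+\|B\cdot\nabla h\|\big),
$$
where $\|\DIV(q\tilde F)\|=O(\lambda^{1-})\|q\|_{H^1}$. Young's inequality now gives \eqref{eq:energy}. The last statement follows from $\gamma=\gamma_0\lambda/\omega$ and $0<\lambda/\omega\leq1$.
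\end{proof}

\subsection{Waves which are not sheared}
The linearization at $U^*$ preserves the lateral frequency $K$, that is, the form $(\varphi,\sigma)(t,z)\,e^{iK\cdot y}$. Over $I_n^5$, Lemma \ref{lem:energy} allows $E$ to grow by the factor $e^{2\eta N_n}$. The frequencies in $\mathcal S_n$ grow more slowly.

\begin{lem}\label{lem:neutral}
There is an absolute constant $\eta\in(0,\frac14]$ with the following property. If $(\varphi,\sigma)$ solves \eqref{eq:lin} at $U^*$ on $I_n^5$, with $f=0$ and lateral frequency $K\in\mathcal S_n$, then $E(t)\leq Ce^{\eta N_n}E(\min I_n^5)$ on $I_n^5$.
\end{lem}

\begin{proof}
Let $Y=\int(\lambda/\omega)|\partial_zh|^2\diff x$, so that $0\leq Y\leq E$. The first term on the right of \eqref{eq:energy} equals $2\Gamma'Y$. We have
$$
Y'=\int\Big(D_t\frac\lambda\omega+\frac\lambda\omega\DIV B\Big)|\partial_zh|^2\diff x+2\RE\int\frac\lambda\omega\,\overline{\partial_zh}\,\big(\partial_zD_th-\partial_zB\cdot\nabla h\big)\diff x .
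$$
Since $\Sigma'$ is parallel to $K_n$ and $K\in\mathcal S_n$,
$$
\lambda^{-1}\|F_y\cdot\nabla_yh\|\leq\frac{|\Sigma'\cdot K|}{\lambda|K|}\|\nabla h\|\leq O(\lambda^{0-})\frac{k_n}{k_{n+1}}\|\nabla h\|\leq C\|\nabla h\| .
$$
Together with \ref{P2}, this shows that $\|(F\cdot\nabla h)\,\partial_zc^*\|\leq(|\gamma_0|+C)\|\nabla h\|$. Using \eqref{eq:h} to bound $\partial_zD_th$, and \ref{P2} to bound $D_t(\lambda/\omega)$, we obtain
$$
|Y'|\leq C_0|\gamma_0|E+CE+C\|\nabla q\|E^{1/2}
$$
with a numerical constant $C_0\geq1$, which does not depend on $\eta$. The modified energy $\tilde E=E-2\Gamma Y$ lies between $E$ and $2E$, and
$$
\tilde E'\leq-\kappa\|\nabla q\|^2+CE+2\eta|Y'|\leq(2C_0\eta|\gamma_0|+C)\tilde E .
$$
Since $\int_{I_n^5}|\gamma_0|\diff t=2\eta N_n$, the choice $\eta=1/(4C_0)$ proves the lemma.
\end{proof}

\subsection{Higher derivatives}
For $r=(\varphi,\sigma)$ and $j\geq4$ let $\cE(r)=E(r)+\sum_{|\beta|=j+1}E(\partial_y^\beta r)$.

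\begin{proposition}\label{prop:high}
Let $j\geq4$, let $n$ be large and let $[t',t'']\subset I_n$.
\begin{enumerate}[label=(\roman*)]
\item There is $C_j'$ such that the following holds with $\varrho=\ell_n^{C_j'}$. Let $U$ be a smooth solution of \eqref{eq:main} on $[t',t'']$ with drifts $b$. Let $\bar U$ solve the same system with additional sources $f=(f_1,f_2)$ in the equations for $u$ and $s$. Suppose that the first component of $r=U-\bar U$ has mean zero, and that
$$
\|b-b^*\|_{C^{j+3}_{t,x}}+\|\bar U-U^*\|_{C^{j+3}_x}+\|r\|_j+\|f\|_j\leq\varrho .
$$
Then $\ \sup_{[t',t'']}e^\Lambda\|r\|_j\lesssim e^{\Lambda(t')}\|r(t')\|_j+\sup_{[t',t'']}e^\Lambda\|f\|_j$.
\item If $r$ solves \eqref{eq:lin} at $U^*$ with $f=0$, then $\|r(t'')\|_j\lesssim\|r(t')\|_j+\sup_{[t',t'']}\cE(r)^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (i), and obtain (ii) along the way. The exponent $C_j'$ is chosen last, so that $\varrho$ beats all the powers of $\ell_n$ hidden in $\lesssim$. In particular, $U$ is an admissible background, and $E$ is taken with respect to it. In this proof, $\mathrm O(A)$ denotes a number, or a function measured in $L^2$, of size $\lesssim A$. The symbol $O(1)$ still denotes a function bounded independently of $n$.

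\step{Step 1. Lateral derivatives.} Apply $\partial_y^\beta$, $|\beta|=j+1$, to the fluxes of \eqref{eq:main}. The terms in which all derivatives fall on one factor $u$ or $s$ form the linearized flux, acting on $\partial_y^\beta U$. Every other term contains a laterally differentiated drift or at least two laterally differentiated factors, and it has at most $j$ derivatives on $u$ and at most $j+1$ on $s$. Subtract the same expansion for $\bar U$. Since $U^*$ and $b^*$ are planar, all lateral derivatives of $U$, $\bar U$ and $b$ have size $\varrho$ in the norms of the statement. By the Sobolev product rules, $\partial_y^\beta r$ solves \eqref{eq:lin} at $U$ with a source of size $\lesssim\varrho\|r\|_j+\|f\|_j$ in $H^{-1}$. The same holds for $r$ itself, where the additional source is quadratic in $r$. Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:lat}
\cE'\leq(-2\Lambda'+C)\cE+\mathrm O\big(\varrho^2\|r\|_j^2+\|f\|_j^2\big).
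\end{equation}

\step{Step 2. Elliptic estimates.} Let
$$
Q=P(s)-P(\bar s),\qquad \varsigma=\Delta Q-\DIV(\sigma b^2+\varphi F),\qquad \psi=c-\bar c=\frac{\varphi-\bar c\sigma}s,\qquad \Psi=\partial_z^j\psi .
$$
By \eqref{eq:cs}, $\varsigma=\partial_t\sigma+f_2$. We collect the terms of lower order in
$$
\cR=\|\varphi\|_{H^{j-1}}+\|\nabla_y\varphi\|_{H^{j-1}}+\|\varsigma\|_{H^{j-1}}+\|\sigma\| .
$$
We have $Q=\tilde P\sigma$, where $\tilde P$ is bounded above and below and $\|\tilde P\|_{H^{j+1}}\lesssim1$. Regard the definition of $\varsigma$ as an elliptic equation for $Q$, and differentiate it once in $y$. Elliptic regularity and interpolation give
$$
\|\sigma\|_{H^j}+\|\nabla_y\sigma\|_{H^j}+\|\psi\|_{H^{j-1}}+\|\nabla_y\psi\|_{H^{j-1}}\lesssim\cR,\qquad \|r\|_j\lesssim\|\Psi\|+\cR .
$$
The same equation gives $\partial_z^{j+1}Q=sF_z\Psi+\mathrm O(\cR)$. Let $\pi=p(s)-p(\bar s)$. Since $\nabla\pi=\nabla Q/s+(1/s-1/\bar s)\nabla P(\bar s)$, we get
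\begin{equation}\label{eq:top}
\partial_z^{j+1}\pi=F_z\Psi+\mathrm O(\cR),\qquad\partial_z^{j+1}\sigma=O(1)\Psi+\mathrm O(\cR),\qquad \|\nabla_y\pi\|_{H^j}\lesssim\cR .
\end{equation}
For a frequency $\xi=(K,\xi_z)$ and $\tau\in(0,1)$,
$$
\langle K\rangle\langle\xi\rangle^{j-1}\leq\tau\langle\xi\rangle^j+\tau^{-j}\langle K\rangle^{j+1}\langle\xi\rangle^{-1}.
$$
Also $\|\varsigma\|_{H^{-2}}\lesssim E^{1/2}$. Hence, if $\tau$ is a sufficiently high power of $\ell_n$,
\begin{equation}\label{eq:interp}
\cR\lesssim\tau\big(\|\Psi\|+\|\varsigma\|_{H^j}\big)+\tau^{-j-1}\cE^{1/2},\qquad \|r\|_j\lesssim\|\Psi\|+\|\varsigma\|_{H^{j-1}}+\cE^{1/2}.
\end{equation}

\step{Step 3. Normal derivatives.} Let $B$ and $D_t$ correspond to $U$, and $\bar B$ to $\bar U$. Then $B-\bar B=-\psi F-\nabla\pi$. Subtracting the equations \eqref{eq:cs} for $c$ and $\bar c$ gives
$$
D_t\psi=(\psi F+\nabla\pi)\cdot\nabla\bar c-c(1-c)\frac{\DIV(sF)}s+\bar c(1-\bar c)\frac{\DIV(\bar sF)}{\bar s}+\frac{\bar cf_2-f_1}{\bar s}.
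$$
Apply $\partial_z^j$. Since $\partial_z\bar B_z=2\gamma+O(1)$, the commutator estimate gives
$$
\partial_z^jD_t\psi=D_t\Psi+(2j\gamma+O(1))\Psi+\mathrm O(\cR+\varrho\|r\|_j).
$$
By \eqref{eq:top} and \eqref{eq:adm}, the first term on the right contributes
$$
(F\cdot\nabla\bar c+F_z\partial_z\bar c)\Psi+\mathrm O(\cR)=(-2\gamma+O(1))\Psi+\mathrm O(\cR).
$$
The remaining terms contribute $O(1)\Psi+\mathrm O(\cR+\|f\|_j)$. Therefore
$$
D_t\Psi=\big(-2(j+1)\gamma+O(1)\big)\Psi+\mathrm O\big(\cR+\varrho\|r\|_j+\|f\|_j\big).
$$
We now use $D_t\omega=(2\gamma+O(1))\omega$ and $\DIV B=2\gamma+O(1)$. In the derivative of $\int\omega^{2j+1}\Psi^2\diff x$, the coefficient of $\gamma$ is $2(2j+1)+2-4(j+1)=0$. Hence
\begin{equation}\label{eq:normal}
\frac{\diff}{\diff t}\int\omega^{2j+1}\Psi^2\diff x\leq C\int\omega^{2j+1}\Psi^2\diff x+\mathrm O\big(\cR^2+\varrho^2\|r\|_j^2+\|f\|_j^2\big).
\end{equation}

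\step{Step 4. Conclusion.} Differentiating the definition of $\varsigma$ in time, we find $\partial_t\varsigma=\Delta(P'(s)\varsigma)+\DIV G$, where
$$
G=\nabla\big((P'(s)-P'(\bar s))\partial_t\bar s-P'(s)f_2\big)-\partial_t(\sigma b^2+\varphi F).
$$
The equations for $\partial_t\varphi$ and $\partial_t\sigma$ show that $\|G\|_{H^{j-1}}\lesssim\|r\|_j+\|f\|_j$. The parabolic energy estimate gives
$$
\frac{\diff}{\diff t}\|\varsigma\|_{H^{j-1}}^2+\kappa\|\varsigma\|_{H^j}^2\lesssim\|\Psi\|^2+\cR^2+\|f\|_j^2 .
$$
Let $\cT=\int\omega^{2j+1}\Psi^2\diff x+\mu\|\varsigma\|_{H^{j-1}}^2$. Since $\omega\geq\ell_{n+1}$, we can choose $\mu$ as a power of $\ell_n$ so that the contribution of $\|\Psi\|^2$ in the last inequality is at most $\cT$. We add \eqref{eq:normal} and absorb $\cR$ by \eqref{eq:interp}, with $\tau$ a still higher power of $\ell_n$. This yields
\begin{equation}\label{eq:T}
\cT'\leq C\cT+\mathrm O\big(\cE+\|f\|_j^2\big),\qquad \|r\|_j^2\lesssim\cT+\cE\lesssim\|r\|_j^2 .
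\end{equation}
Steps 2--4 apply also to solutions of \eqref{eq:lin} at $U^*$, with differences replaced by their linearizations and $\varrho=0$. So \eqref{eq:T} proves (ii). For (i), choose a power $\mu'$ of $\ell_n$, and then $\varrho$, so small that \eqref{eq:lat} and \eqref{eq:T} give
$$
(\cE+\mu'\cT)'\leq(-2\Lambda'+C)(\cE+\mu'\cT)+\mathrm O(\|f\|_j^2).
$$
Gr\"onwall's inequality completes the proof.
\end{proof}

\section{The growing perturbation and the proof of Theorem \ref{thm:A}}\label{sec:growth}

\subsection{Amplified waves}
Fix a real $\zeta\in C_c^\infty(\frac13,\frac23)$ with $4\pi^2\int\zeta^2=1$. On
$$
J_n=(I_n^4\cup I_n^5\cup I_{n-1}^1\cup I_{n-1}^2)\cap(0,T]
$$
we define $\xi=(K_n,K_n\cdot\Sigma/\lambda)$ and $\nu=\xi_z^2/|\xi|^2$. Let $g_n>0$ solve $g_n'=\gamma_0\nu g_n$, and let $A=g_n|\xi|^{-1}\lambda^{-1/2}$. Put
$$
h_n=A\,\zeta(c^*)\,e^{iK_n\cdot(y-(1-c^*)\Sigma)}
$$
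in the layer, $h_n=0$ elsewhere, and $\cK_n=(-\Delta h_n,-\tilde F\cdot\nabla h_n)$. Thus $q=0$ for $\cK_n$.

\begin{lem}\label{lem:kelvin}
We have $\|\nabla h_n\|=g_n(1+O(\lambda^{1-}))$, and $\cK_n$ solves \eqref{eq:lin} at $U^*$ with $\|f\|_{H^{-1}}=O(\lambda^{1-})\,g_n$.
\end{lem}

\begin{proof}
On $J_n$ we have
$$
k_n\geq\kappa\lambda^{-2},\qquad |\xi|/k_n=O(\lambda^{0-}),\qquad K_n\cdot\Sigma=O(\lambda^{-1-}).
$$
By \ref{P4}, $\nabla h_n=i\xi h_n+O(\lambda^{1-})|\xi|A$ in the layer, whose width is $\frac\lambda3(1+O(\lambda^{1-}))$. This gives the first claim.

Since $B_y=(1-c^*)\Sigma'$,
$$
D_th_n=\frac{A'}Ah_n+A\big(\zeta'+i\zeta K_n\cdot\Sigma\big)e^{iK_n\cdot(y-(1-c^*)\Sigma)}D_tc^* .
$$
By \ref{P4}, the gradient of the last term is $O(\lambda^{1-})|\xi|A$. Equation \eqref{eq:h} with $q=0$ therefore gives $f_1=-\DIV\big(iZh_n+O(\lambda^{1-})|\xi|A\big)$, where the error is supported in the layer and
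$$
Z(t)=\frac{A'}A\xi+\gamma_0(\xi-2\xi_z\ee)+\frac{F\cdot\xi}\lambda\,\ee,\qquad F\cdot\xi=K_n\cdot\Sigma'-\lambda\gamma_0\xi_z .
$$
From $\xi_z'=K_n\cdot\Sigma'/\lambda-2\gamma_0\xi_z$ we compute
$$
\frac{A'}A=-\gamma_0(1-3\nu)-\frac{\xi_z\,K_n\cdot\Sigma'}{\lambda|\xi|^2},
$$
and so $Z\cdot\xi=0$. Hence $\DIV(Zh_n)=Z\cdot(\nabla h_n-i\xi h_n)$. This function has lateral frequency $K_n$, and $|Z|=O(\lambda^{0-})k_n$. So its $H^{-1}$ norm is $O(\lambda^{1-})g_n$, which proves the bound for $f_1$.

Finally, set $q=0$ in \eqref{eq:q}. Every term other than $f_2$ has a coefficient which is $O(\lambda^{1-})$, and $\|\partial_th_n\|\leq Cg_n$. This gives the bound for $f_2$.
\end{proof}

The function $g_n$ is constant except in the third phase of each cycle, where $1-\nu\leq N_n^{-2}$. Hence $g_n$ is nondecreasing, and $g_ne^\Lambda$ varies only by a bounded factor on $I_n^4\cup I_n^5$. In particular, $g_n$ grows by at least $\kappa e^{\eta N_n}$ over $I_n^5$. We normalize these functions by
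\begin{equation}\label{eq:gn}
g_{n_0}(T)=e^{-\Lambda(T)},\qquad g_n(\min J_n)=\delta_n\frac{k_{n+1}}{k_n}\,g_{n+1}(\max J_{n+1}).
\end{equation}
Going backward in time through $I_m$, the product $ge^\Lambda$ increases at most by the factor $C\delta_m^{-1}\ell_{m+1}^{-1/2}$. Since $\prod_{m\leq n}\delta_m\geq\delta_n^{10/9}$, we obtain
\begin{equation}\label{eq:gbound}
g_{n+1}e^\Lambda\lesssim\delta_n^{-10/9}\ \text{ on }I_n^1\cup I_n^2,\qquad g_ne^\Lambda\lesssim\delta_n^{-10/9}\ \text{ on }I_n^4\cup I_n^5 .
\end{equation}

\subsection{Passing from one frequency to the next}
A \emph{sequence of seeds} is a finitely supported real sequence $\theta=(\theta_n)_{n\geq n_0}$ such that $\Theta_n=\sum_{m\geq n}\theta_m\in[-1,1]$ for all $n$. All constants below are independent of $\theta$.

We define a piecewise smooth perturbation $W$, together with its component $w_n$ of lateral frequency $K_n$, by downward induction on $n$. Before the first seed, $W=0$ and $w_n=0$. Let $\chi_n$ be a smooth step from $0$ to $1$ on $I_n^4$.
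\begin{itemize}
\item On $I_n^1\cup I_n^2$, $W=w_{n+1}$ continues as a solution of \eqref{eq:lin} at $U^*$. Let $\varphi_0(z)e^{iK_{n+1}\cdot y}$ be its first component at the end of $I_n^2$.
\item On $I_n^3$, $W=\big(S_n\varphi_0(z)e^{iK_{n+1}\cdot\Phi_t^{-1}(y)},0\big)$. This solves \eqref{eq:lin} at $U^\sharp$, because $F=0$.
\item On $I_n^4$, $W=\big(\varphi_0(z)\big[\delta_ne^{iK_n\cdot y}+\sum_{K\in\mathcal S_n}d_Ke^{iK\cdot y}\big],0\big)+\theta_n\chi_n(t)\cK_n$. Here $\cK_n=(-\Delta h_n,0)$ does not depend on time.
\item On $I_n^5$, $W$ continues as a solution of \eqref{eq:lin} at $U^*$. At the time $t_n$ we keep only its component $w_n$.
\end{itemize}
The sources in \eqref{eq:lin} are zero in all these cases. The first component of $W$ always has mean zero. The function $W$ has three jumps in $I_n$, at the ends of $I_n^2$, $I_n^3$ and $I_n^5$.

\begin{proposition}\label{prop:relay}
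For every $j\geq4$:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $E(w_n-\Theta_n\cK_n)^{1/2}\leq C\ell_n^{3/4}g_n$ at the time $t_n$;
\item\label{R2} $\|W\|_j\leq C_je^{-3\Lambda/4}$;
\item\label{R3} the jumps of $W$ in $I_n$ are at most $C_j\delta_n^{1/3}e^{-\Lambda}$ in the norm $\|\cdot\|_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1. Proof of \ref{R1}.} Let $\bar\lambda=\ell_n$ on $I_n^5$ and $\bar\lambda=\lambda$ on $I_{n-1}^1\cup I_{n-1}^2$. On the union of these intervals, $g_n\bar\lambda^{1/2}e^\Lambda$ varies only by a bounded factor. Put
$$
\mathrm{err}_n(t)=\frac{E(w_n-\Theta_n\cK_n)^{1/2}}{g_n\bar\lambda^{1/2}},
$$
and let $e_n$ be its value at the beginning of $I_n^5$. Lemmas \ref{lem:energy} and \ref{lem:kelvin} give
$$
\mathrm{err}_n(t)\leq Ce_n+C\bar\lambda(t)^{1/4}.
$$
The map $\varphi_0e^{iK_{n+1}\cdot y}\mapsto\delta_n\varphi_0e^{iK_n\cdot y}$ multiplies $\|\nabla h\|$ by at most $\delta_nk_{n+1}/k_n$, which is exactly the factor in \eqref{eq:gn}. At the end of $I_n^2$, the first component of $\cK_{n+1}$ is
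$$
g_{n+1}\ell_n^{-1/2}\big(k_{n+1}-k_{n+1}^{-1}\partial_z^2\big)\zeta(c^*)\,e^{iK_{n+1}\cdot y}.
$$
Its image under this map differs from the first component of $\cK_n$ by $O(\lambda^{2-})g_n$ in $H^{-1}$. The seed adds $\theta_n\cK_n$ to $w_n$, and $\Theta_n=\Theta_{n+1}+\theta_n$. Hence $e_n\leq Ce_{n+1}+C\ell_n^{1/4}$, and
$$
e_n\leq\sum_{m\geq n}C^{m-n+1}\ell_m^{1/4}\leq C\ell_n^{1/4}.
$$
This proves \ref{R1}. It also shows that $E(w_n)^{1/2}\leq Cg_n$ on $J_n$.

\step{Step 2. Proof of \ref{R2}.} For a wave of lateral frequency $K_n$ or $K\in\mathcal S_n$, we have $\cE\lesssim E$. Let $D_n$ be the value of $\|w_n\|_j/g_n$ at the end of $J_n$. By \eqref{eq:gn}, $\|w_n\|_j\lesssim(1+D_{n+1})g_n$ on $I_n^4$. Proposition \ref{prop:high}(ii), Step 1 and the growth of $g_n$ give
$$
D_n\leq\ell_n^{-C_j}\big(1+e^{-\eta N_n}D_{n+1}\big).
$$
For all $n$ larger than some number depending only on $j$, we have $2e^{-\eta N_n}\ell_{n+1}^{-C_j}\leq1$. Downward induction gives $D_n\leq2\ell_n^{-C_j}$ for such $n$, and $D_n\leq C_j$ for the finitely many others. Hence $\|w_n\|_j\lesssim g_n$ on $J_n$.

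The components with frequencies in $\mathcal S_n$ start from size $\lesssim g_{n+1}(\max J_{n+1})$. They are controlled by Lemma \ref{lem:energy} and Proposition \ref{prop:high}(ii). With \eqref{eq:gbound} we obtain $\|W\|_j\lesssim\delta_n^{-10/9}e^{-\Lambda}$ on $I_n$, and \ref{R2} follows from \eqref{eq:Lambda}.

\step{Step 3. Proof of \ref{R3}.} Each jump is $\lesssim\delta_n^{-10/9}e^{-\Lambda}$ times a small factor.
\begin{itemize}
\item On $I_n^2$, the component $\sigma$ solves $\partial_t\sigma=p'(1)\Delta\sigma$. The first factor is therefore $\exp(-p'(1)k_{n+1}^2|I_n^2|)$.
\item By \eqref{eq:transfer}, the second factor is $\delta_n^{3/2}$.
\item Over $I_n^5$, the function $e^{-\Lambda}$ grows by $e^{\eta N_n}$. By Lemma \ref{lem:neutral} and Proposition \ref{prop:high}(ii), the discarded components grow by $\lesssim e^{\eta N_n/2}$. The third factor is $e^{-\eta N_n/2}$.
\end{itemize}
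All three factors are at most $C\delta_n^{3/2}$. Since $\frac32-\frac{10}9>\frac13$ and $\delta_n=\ell_n^n$, we get \ref{R3}.
\end{proof}

\subsection{The nonlinear problem}
We plant the seeds by changing the drifts. On $I_n^4$ let
\begin{equation}\label{eq:seed}
b^{1,\theta}=\theta_n\chi_n'\,\frac{\nabla\RE h_n}{u^*},\qquad b^{2,\theta}=-\theta_n\chi_n'\,\frac{\nabla\RE h_n}{s^*-u^*},
\end{equation}
and let $b^\theta=b^\sharp$ at all other times. By \eqref{eq:gbound} and \eqref{eq:Lambda}, the fields \eqref{eq:seed} are bounded by $C_j|\theta_n|e^{-3\Lambda/4}$ in $C^j_{t,x}$. We observe a solution at the final time through
$$
\cL(U)=\frac{1}{\|\nabla\RE h_{n_0}(T)\|^2}\int\big(u(T)-u^*(T)\big)\RE h_{n_0}(T)\diff x .
$$

We use the standard local theory for \eqref{eq:cs}, which couples a transport equation to a uniformly parabolic one (compare \cite{DHJ}). For smooth drifts and smooth positive data there is a unique local smooth solution. Commutator estimates give, for every $j$,
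\begin{equation}\label{eq:tame}
\frac{\diff}{\diff t}\|(c,s)\|_{H^j}^2+\kappa\|s\|_{H^{j+1}}^2\leq C\big(1+\|(c,s)\|_{H^j}^2\big).
\end{equation}
The constant depends only on $j$, the drifts, $\|c\|_{C^1}$, $\|s\|_{C^2}$ and $\min s$. So the solution continues as long as $\|U\|_4$ is bounded and $u,v$ are bounded below.

\begin{proposition}\label{prop:nonlinear}
If $n_0$ is large enough, then for every sequence of seeds there is a regular solution $U^\theta$ with drifts $b^\theta$, equal to $U^\sharp$ before the first seed, such that
\begin{equation}\label{eq:close}
\|U^\theta(t)-U^\sharp(t)\|_j\leq C_je^{-\Lambda(t)/2}\quad(t>0,\ j\geq4),\qquad |\cL(U^\theta)-\Theta_{n_0}|\leq\tfrac14 .
\end{equation}
The constants $C_j$ do not depend on $\theta$. On sequences with a given finite support, $\cL(U^\theta)$ depends continuously on $\theta$.
\end{proposition}

\begin{proof}
Let $\bar U=U^\sharp+\RE W$. Between its jumps, $\bar U$ solves \eqref{eq:main} with the drifts $b^\theta$, up to a source $f$ which is quadratic in $W$ and in the fields \eqref{eq:seed}. Indeed, these fields were chosen to produce the term $\theta_n\chi_n'\RE\cK_n$ in $\partial_t\bar U$. By \ref{R2} and \eqref{eq:Lambda}, $e^\Lambda\|f\|_j\leq C_j\delta_n^{1/3}$ on $I_n$.

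Let $U^\theta$ be the smooth solution which continues $U^\sharp$ from a positive time before the first seed. Put $r=U^\theta-\bar U$ and $x_n=\sup_{I_n}e^\Lambda\|r\|_j$, where the supremum includes the values after the jumps. For large $n$, the hypotheses of Proposition \ref{prop:high}(i) on $b^\theta$, $\bar U$ and $f$ hold by Lemma \ref{lem:stir} and \ref{R2}. As long as $\|r\|_j\leq\varrho/2$, we apply that proposition on $I_n^1,\dots,I_n^5$ and use \ref{R3}. We get
$$
x_n\leq\ell_n^{-C_j}\big(x_{n+1}+\delta_n^{1/3}\big).
$$
There is $n_j$, independent of $n_0$ and $\theta$, such that for $n\geq n_j$ this inequality and $x_{n+1}\leq\delta_{n+1}^{1/4}$ imply $x_n\leq\delta_n^{1/4}$, and such that $\delta_n^{1/4}<\varrho/4$. Since $x_n=0$ before the first seed, a continuity argument gives
\begin{equation}\label{eq:xn}
x_n\leq\delta_n^{1/4}\qquad\text{for }n\geq\max(n_j,n_0).
\end{equation}
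Take $n_0\geq n_4$. Then \eqref{eq:xn} with $j=4$ shows that $U^\theta$ exists up to the time $T$ and stays uniformly positive. The first bound in \eqref{eq:close} follows from \eqref{eq:xn} and \ref{R2} for $t\leq t_{n_j}$, and from \eqref{eq:tame} on the remaining interval.

At the time $T$ we have $g_{n_0}=e^{-\Lambda}$ and $\|\nabla\RE h_{n_0}\|^2=\frac12\|\nabla h_{n_0}\|^2$. So \ref{R1}, \eqref{eq:xn} and Lemma \ref{lem:kelvin} give
$$
|\cL(U^\theta)-\Theta_{n_0}|\leq C\big(\ell_{n_0}^{3/4}+\delta_{n_0}^{1/4}\big),
$$
which is at most $\frac14$ for large $n_0$. Continuity in $\theta$ follows from the uniform bounds and the uniqueness of smooth solutions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}
Use case (b) of Lemma \ref{lem:stir}, the drifts $b^\sharp$ and the datum $U^*(-T)$. Fix $a\in[\frac14,\frac34]$. For $m\geq n_0$, consider sequences with a single seed $\theta_m\in[0,1]$. By Proposition \ref{prop:nonlinear} and the intermediate value theorem, one of them gives a solution $U^m$ with $\cL(U^m)=a$.

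As $m\to\infty$, the drifts converge to $b^\sharp$ in $C^\infty$. By \eqref{eq:close} and the equations, a subsequence of $U^m$ converges in $C^\infty_{\rm loc}((0,T]\times\T^3)$. We extend the limit $U^a$ by $U^*$ for $t\leq0$. It satisfies the first bound in \eqref{eq:close}, and $\cL(U^a)=a$.

The derivatives of $U^\sharp$ are bounded by powers of $\lambda^{-1}$. So, by the equations and \eqref{eq:Lambda}, all space-time derivatives of $U^a-U^\sharp$ tend to zero as $t\to0$. Hence $U^a-U^\sharp\in C^\infty([-T,T]\times\T^3)$, and $U^a$ is a regular solution with drifts $b^\sharp$. Different values of $a$ give different solutions. \qed

\section{The viscous problem and the proof of Theorem \ref{thm:B}}\label{sec:visc}

We now use case (a) of Lemma \ref{lem:stir}. All drifts in this section are small in $L^\infty$, since $n_0$ is large.

\subsection{Basic properties}
The total density in \eqref{eq:visc} solves
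$$
\partial_ts_\eps=\DIV\big((P'(s_\eps)+\eps)\nabla s_\eps-u_\eps b^1-v_\eps b^2\big),\qquad s_\eps(-T)=1 .
$$
The De Giorgi--Nash--Moser estimates \cite[Chapter III]{LSU} show that $\frac12\leq s_\eps\leq2$, and that $s_\eps$ is H\"older continuous uniformly in $\eps\in(0,1]$. For fixed $\eps$, the $L^q$ gradient estimates and the Schauder estimates, applied in turn to $s_\eps$ and $u_\eps$, give a unique smooth positive solution on $[-T,T]$.

Let $(\bar u,\bar v)$ be a smooth positive solution with viscosity $\bar\eps\geq0$ and drifts $\bar b$. The relative entropy
$$
\mathcal H=\int\Big(u_\eps\log\frac{u_\eps}{\bar u}-u_\eps+\bar u+v_\eps\log\frac{v_\eps}{\bar v}-v_\eps+\bar v\Big)\diff x
$$
is comparable to $\|u_\eps-\bar u\|^2+\|v_\eps-\bar v\|^2$. The pressure contributes to $\mathcal H'$ the term
$$
-\int\nabla\big(p(s_\eps)-p(\bar s)\big)\cdot\big(\nabla(s_\eps-\bar s)-(u_\eps-\bar u)\nabla\log\bar u-(v_\eps-\bar v)\nabla\log\bar v\big)\diff x,
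$$
which is at most $C\mathcal H$ by Young's inequality. The terms containing $b-\bar b$ and $\eps-\bar\eps$ are absorbed by the dissipation $\eps\int u_\eps|\nabla\log(u_\eps/\bar u)|^2\diff x$ and its analogue for $v_\eps$. Thus, with $C$ depending on $(\bar u,\bar v)$,
\begin{equation}\label{eq:relent}
\mathcal H'\leq C\mathcal H+C\eps^{-1}\big(\|b-\bar b\|_{L^\infty}^2+(\eps-\bar\eps)^2\big).
\end{equation}

\subsection{Finitely many seeds}

\begin{proposition}\label{prop:visc}
For each sequence of seeds $\theta$, the solutions of \eqref{eq:visc} with drifts $b^\theta$ and datum $U^*(-T)$ converge to $U^\theta$ in $L^2((-T,T)\times\T^3)$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Choose a time $t_*>0$ before the first seed. On $[-T,t_*]$, the lateral drifts are divergence-free and do not act on planar functions. By uniqueness, the viscous solution is planar there, and it solves the one-dimensional system with drifts $\beta^1,\beta^2$. Also $U^\theta=U^*$ on this interval. The difficulty is to cross $t=0$, where \eqref{eq:relent} is not available.

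\step{Step 1. Comparison in mass coordinates.} Let $\cU_\eps,\cM_\eps$ be the primitives in $z$ of $u_\eps,s_\eps$ whose time derivatives are minus the corresponding fluxes. Define $\cU^*,\cM^*$ in the same way, with the same values at $t=-T$. The entropy identity
\begin{multline}\label{eq:boltz}
\frac{\diff}{\diff t}\int(u_\eps\log u_\eps+v_\eps\log v_\eps)\diff z+\int p'(s_\eps)|\partial_zs_\eps|^2\diff z\\
+\eps\int\Big(\frac{|\partial_zu_\eps|^2}{u_\eps}+\frac{|\partial_zv_\eps|^2}{v_\eps}\Big)\diff z=-\int(u_\eps\partial_z\beta^1+v_\eps\partial_z\beta^2)\diff z
\end{multline}
bounds the fluxes in $L^2$. Hence $\cU_\eps,\cM_\eps$ are equicontinuous, and along a subsequence $(\cU_\eps,\cM_\eps,s_\eps)$ converges uniformly to some $(\cU,\cM,\partial_z\cM)$.

Write $\cU_\eps=\mathcal G_\eps(t,\cM_\eps)$, and similarly define $\mathcal G$ and $\mathcal G^*$. In the mass variable $m$ we have $\partial_m\mathcal G_\eps=c_\eps$, and a direct computation gives
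$$
\partial_t\mathcal G_\eps+s_\eps F_z\,\partial_m\mathcal G_\eps(1-\partial_m\mathcal G_\eps)=\eps s_\eps^2\,\partial_m^2\mathcal G_\eps .
$$
For $t\neq0$, $\mathcal G^*$ is smooth and solves the analogous equation with $\eps=0$. The difference $\mathcal G_\eps-\mathcal G^*$ is periodic in $m$, and at its extrema the two slopes agree. Since $s^*$ and $F_z$ are uniformly Lipschitz in $z$, the maximum principle gives
$$
\frac{\diff}{\diff t}\|\mathcal G_\eps-\mathcal G^*\|_{L^\infty}\leq C\|\cM_\eps-\cM^*\|_{C^1}+C\eps\|\partial_m^2\mathcal G^*\|_{L^\infty}.
$$
Let $\eps\to0$ on compact time intervals not containing $0$, and use continuity at $t=0$. For $d(t)=\sup_{\tau\leq t}\|(\mathcal G-\mathcal G^*)(\tau)\|_{L^\infty}$ and $D=\cM-\cM^*$ we obtain
\begin{equation}\label{eq:d}
d(t)\leq C\int_{-T}^t\|D(\tau)\|_{C^1}\diff\tau .
\end{equation}

\step{Step 2. Identification of the limit.} In the limit, $\partial_t\cM=\partial_zP(\partial_z\cM)-F_z\partial_z\cU-\beta^2\partial_z\cM$. Therefore
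$$
\partial_tD-\partial_z(\tilde P\,\partial_zD)=\partial_zG_1+G_0,\qquad D(-T)=0,
$$
where $\tilde P$ is H\"older continuous and bounded below by a positive constant, and
$$
G_1=-F_z(\cU-\cU^*)-\beta^2D,\qquad G_0=\partial_zF_z\,(\cU-\cU^*)+\partial_z\beta^2\,D .
$$
We have $|G_0|+|G_1|\leq C(d+|D|)$ and $|\partial_zG_1|\leq C$. Let $\mathsf k(t,z;\tau,z')$ be the fundamental solution of the operator on the left. Aronson's Gaussian bound \cite{Ar} and the interior Schauder estimates in each variable give
$$
\int|\partial_z^i\partial_{z'}^{i'}\mathsf k|\diff z'\leq C(t-\tau)^{-(i+i')/2},\qquad i,i'\in\{0,1\}.
$$
Duhamel's formula and the singular Gr\"onwall inequality first give $\|D(t)\|_{L^\infty}\leq Cd(t)$. Then, placing the derivative either on $G_1$ or on $\mathsf k$,
$$
\|\partial_zD(t)\|_{L^\infty}\leq Cd(t)+C\int_{-T}^t\min\Big(\frac1{\sqrt{t-\tau}},\frac{d(t)}{t-\tau}\Big)\diff\tau\leq Cd(t)\log\Big(2+\frac1{d(t)}\Big).
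$$
By \eqref{eq:d} and Osgood's lemma, $d=0$ and $D=0$. So the whole family $(u_\eps(t),v_\eps(t))$ converges weakly to $(u^*(t),v^*(t))$ for every $t\leq t_*$.

\step{Step 3. Strong convergence.} The regular solution $U^*$ satisfies \eqref{eq:boltz} with $\eps=0$, also across $t=0$. The right-hand side of \eqref{eq:boltz} is weakly continuous, and the pressure dissipation is lower semicontinuous. Hence, at each time $t\leq t_*$, the upper limit of the entropy of $(u_\eps,v_\eps)$ is at most the entropy of $(u^*,v^*)$. By uniform convexity, the convergence is strong in $L^2$ for each such $t$. On $[t_*,T]$ the solution $U^\theta$ is smooth and positive, and we conclude by \eqref{eq:relent} with $\bar\eps=0$ and $\bar b=b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $(a_j)$ be a sequence in $[\frac14,\frac34]$ which accumulates at every point of this interval. We choose inductively indices $m_1<m_2<\cdots$, sequences of seeds $\theta^j$ supported in $\{m_1,\dots,m_j\}$, and viscosities $\eps_j\leq1/j$. We write $U_\eps[b]$ for the viscous solution with drifts $b$, and measure distances in $L^2((-T,T)\times\T^3)$.

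Given $m_j$, we obtain $\theta^j$ from $\theta^{j-1}$ (with $\theta^0=0$) by adding one seed at the index $m_j$, in such a way that the total sum lies in $[0,1]$. Every tail sum of $\theta^j$ is a difference of two numbers in $[0,1]$, so $\theta^j$ is a sequence of seeds. By Proposition \ref{prop:nonlinear} and the intermediate value theorem, the new seed can be chosen so that $\cL(U^{\theta^j})=a_j$.

By Proposition \ref{prop:visc}, there is $\eps_j\leq1/j$ such that $U_{\eps_j}[b^{\theta^j}]$ is within $1/j$ of $U^{\theta^j}$. By \eqref{eq:relent} with $\bar\eps=\eps=\eps_j$, any sufficiently small change of the drifts in $L^\infty$ moves $U_{\eps_j}[b^{\theta^j}]$ by at most $1/j$. The fields \eqref{eq:seed} have disjoint supports in time and tend to zero as $n\to\infty$. So we can choose $m_{j+1}$ so large that all seeds of modulus at most one, with indices at least $m_{j+1}$, together make such a small change.

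The drifts $b^{\theta^j}$ converge in $C^\infty([-T,T]\times\T^3)$ to a limit $b$, and by construction
$$
\|U_{\eps_j}[b]-U^{\theta^j}\|_{L^2((-T,T)\times\T^3)}\leq2/j .
$$
Fix $a\in[\frac14,\frac34]$ and a subsequence along which $a_j\to a$. As in Section \ref{sec:proofA}, a further subsequence of $U^{\theta^j}$ converges to a regular solution $U^a$ with drifts $b$, and $\cL(U^a)=a$. Along this subsequence, $U_{\eps_j}[b]\to U^a$ in $L^2$, and hence in every $L^q$ with $q<\infty$, because the densities are bounded. The solutions $U^a$ are pairwise distinct. \qed

\end{document}
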